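\documentclass{article}

\usepackage[english]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\DKL}{\mathrm D_{\mathrm{KL}}}
\newcommand{\rhoi}{\rho_{\mathrm I}}
\newcommand{\rhoa}{\rho_*^{(1)}}
\newcommand{\rhob}{\rho_*^{(2)}}

\title{On the convergence of a two-temperature Langevin dynamics:\\ a short proof without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alberici, Macris and Mingione on the approach of a slow-fast Langevin dynamics with two temperatures to its non-equilibrium limit measure. The entropy estimates are carried out on the configuration blurred by a small Gaussian noise, and the noise is removed only from the final inequalities. All we need to know about the solution is that its moments are bounded, so no regularity theory for Fokker-Planck equations enters. We recover the same rates and the same explicit remainders, for a larger class of initial data.
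\end{abstract}

\section*{Introduction}

Let fast variables $x_1\in\R^{d_1}$ and slow variables $x_2\in\R^{d_2}$ move in a common confining potential $V$, each group in contact with its own heat bath:
\begin{equation}\label{eq:SDE}
\begin{cases}
\;\dd x_1=-\nabla_1V(x_1,x_2)\,\dd t+\sqrt{2/\beta_1}\;\dd W_1\\[4pt]
\;\lambda\,\dd x_2=-\nabla_2V(x_1,x_2)\,\dd t+\sqrt{2\lambda/\beta_2}\;\dd W_2\;.
\end{cases}
\end{equation}
Here $W_1,W_2$ are independent Brownian motions, $\beta_1,\beta_2>0$ are the inverse temperatures, and $\lambda\geq1$ is the ratio of the time scales. The law $\rho_{t,\lambda}$ of the configuration obeys the Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_t\rho=\nabla_1\cdot\big(\beta_1^{-1}\nabla_1\rho+\rho\,\nabla_1V\big)
+\lambda^{-1}\,\nabla_2\cdot\big(\beta_2^{-1}\nabla_2\rho+\rho\,\nabla_2V\big)\;.
\end{equation}
For large $\lambda$ its steady state can be guessed \cite{AN}. The fast variables reach the Gibbs measure $\rhoa$ with $x_2$ frozen. Their free energy $F(x_2)$ then acts as a potential for the slow variables, which reach the corresponding Gibbs measure $\rhob$ at their own temperature.

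Alberici, Macris and Mingione \cite{AMM} turned this picture into a theorem. If $\rhoa$ and $\rhob$ satisfy logarithmic Sobolev inequalities, the conditional and marginal Kullback-Leibler (KL) divergences of $\rho_{t,\lambda}$ from $\rho_*\equiv\rhoa\rhob$ decay exponentially on the time scales $1$ and $\lambda$, up to remainders that vanish as $\lambda\to\infty$.

Their proof differentiates the two divergences along the solution, and most of its length is spent earning the right to do so. It establishes the smoothness of the joint density by a parabolic $L^p$ bootstrap, that of the marginal by a second bootstrap, and a Fokker-Planck equation for the marginal. For both densities it imports from \cite{BKRS} global $L^\infty$ bounds and the square integrability of the logarithmic gradient.

The purpose of this paper is to show that none of these steps is necessary. If $X$ has law $\rho_{t,\lambda}$, we estimate the divergences of $Y=X+\delta G$ instead, where $G$ is an independent standard Gaussian vector. The joint and marginal densities of $Y$ are Schwartz functions whose logarithms grow at most quadratically, so elementary calculus applies to them. The price is that $Y$ is driven by the force at $X$ rather than at $Y$. This error is of order $\delta$ in mean square and is absorbed by the dissipation. We let $\delta\to0$ only after integrating in time. At that point no derivative is left, and lower semicontinuity concludes.

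Section \ref{sec:main} states the result, and Section \ref{sec:proof} proves it. The Appendix contains the proof of the moment bounds. The only facts about entropy that we quote are the chain rule, Pinsker's inequality and lower semicontinuity. No result of \cite{AMM} is used.

\subsection*{Earlier work and origin of the ideas}

The theorem is due to \cite{AMM}. We also take from that paper the plan of deriving two coupled differential inequalities, and the two Lyapunov functions of the Appendix. The splitting of the entropy into a conditional and a marginal part had been used for related dynamics in \cite{LRS}, where the regularity of the density is assumed; see also \cite{LL,HNS} for entropy methods in coarse-graining. Pepin \cite[Section 3]{Pepin} estimated the conditional divergence when the slow variables are autonomous. The fact that a conditional density has constant mass, which we use in the form \eqref{eq:orth}, is exploited both there and in \cite{AMM}.

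Gaussian convolution is a classical tool for entropy inequalities. In particular Bogachev, R\"ockner and Shaposhnikov \cite{BRS} use it to prove the square integrability of logarithmic gradients. What is specific to our proof is that the whole two-scale estimate, including both logarithmic Sobolev inequalities, is applied to the blurred law. Finally, our bound on the mean force is an elementary weighted Pinsker inequality in the spirit of \cite{BV}; a similar one appears in \cite[Appendix G]{SY}.

\section{Definitions and main result}\label{sec:main}

Write $x=(x_1,x_2)\in\R^d$ with $d=d_1+d_2$. Let $\Pol$ be the class of smooth functions on $\R^d$ that grow at most polynomially, together with each of their derivatives. It is closed under sums, products and differentiation. We keep the assumptions of \cite{AMM} on the potential, with their labels. For some $a>0$ and $b,k\geq0$:
\begin{itemize}\setlength{\itemindent}{2em}
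\item[(A1-A2)] $V\in\Pol$;
\item[(A3)] $V(x)\geq a|x|^2-b$;
\item[(A4)] $x\cdot\nabla V(x)\geq a|x|^2-b$;
\item[(A5)] $x_1\cdot\nabla_1V(x)\geq a|x_1|^2-b\,(1+|x_2|^k)$.
\end{itemize}
The \textit{effective potential} and the two factors of the limit measure $\rho_*=\rhoa\rhob$ are
\begin{gather*}
F(x_2)\equiv-\frac1{\beta_1}\log\int e^{-\beta_1V(x_1,x_2)}\,\dd x_1\,,\\
\rhoa(x_1|x_2)\equiv e^{-\beta_1(V(x)-F(x_2))}\,,\qquad
\rhob(x_2)\equiv Z_2^{-1}e^{-\beta_2F(x_2)}\,,
\end{gather*}
where the normalisation $Z_2$ is finite by (A3). We set $\langle f\rangle_*(x_2)\equiv\int f(x)\,\rhoa(x_1|x_2)\,\dd x_1$. The \textit{logarithmic Sobolev inequalities} with constants $c_1,c_2>0$ read
\begin{align}
2c_1\,\DKL\big(\pi\,\|\,\rhoa(\cdot|x_2)\big)&\leq\frac1{\beta_1}\int\Big|\nabla_1\log\frac{\pi}{\rhoa(\cdot|x_2)}\Big|^2\pi\,\dd x_1\quad\text{for all }x_2\,,\tag{LS1}\\
2c_2\,\DKL\big(\pi\,\|\,\rhob\big)&\leq\frac1{\beta_2}\int\Big|\nabla_2\log\frac{\pi}{\rhob}\Big|^2\pi\,\dd x_2\,.\tag{LS2}
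\end{align}
They are required for positive $C^1$ probability densities $\pi$, on $\R^{d_1}$ and $\R^{d_2}$ respectively, for which the left-hand side is finite. On the initial probability measure we assume:
\begin{itemize}\setlength{\itemindent}{2em}
\item[(B)] $\rhoi$ has finite moments of every order, and $\DKL(\rhoi\|\rho_*)<\infty$.
\end{itemize}

The generator of \eqref{eq:SDE} is $L\equiv L_1+\lambda^{-1}L_2$, with $L_i\equiv\beta_i^{-1}\Delta_i-\nabla_iV\cdot\nabla_i$. As in \cite{AMM}, a \textit{solution} of \eqref{eq:FP} is a measurable family $(\rho_{t,\lambda})_{t\geq0}$ of probability measures such that
\begin{equation}\label{eq:weak}
\int f\,\dd\rho_{t,\lambda}=\int f\,\dd\rhoi+\int_0^t\!\!\int Lf\,\dd\rho_{s,\lambda}\,\dd s
\qquad\text{for all } t\geq0,\ f\in C_c^\infty(\R^d)\,.
\end{equation}
The law of \eqref{eq:SDE} is a solution by It\^o's formula, explosion being excluded by \eqref{eq:Lv} below. We fix any solution for each $\lambda\geq1$; uniqueness plays no role.

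For a probability measure $\mu$ on $\R^d$ with $x_2$-marginal $\mu^{(2)}$, the \textit{conditional} and \textit{marginal divergences} are
\[
\D_1(\mu)\equiv\DKL\big(\mu\,\|\,\rhoa\mu^{(2)}\big)\,,\qquad
\D_2(\mu)\equiv\DKL\big(\mu^{(2)}\,\|\,\rhob\big)\,.
\]
The chain rule states that $\D_1(\mu)+\D_2(\mu)=\DKL(\mu\|\rho_*)$. We abbreviate $\D_j(t,\lambda)\equiv\D_j(\rho_{t,\lambda})$ and $\D_{j\mathrm I}\equiv\D_j(\rhoi)$. The remainders will be expressed through
\begin{align*}
\Phi&\equiv\frac{\beta_2}{4}\,\Big|\nabla_2V-\frac{\beta_1}{\beta_2}\nabla_2F\Big|^2+\beta_1L_2(V-F)\,,
& c_0&\equiv\max\Big\{0,\sup_{t>0,\,\lambda\geq1}\int\Phi\,\dd\rho_{t,\lambda}\Big\}\,,\\
\tilde\Phi&\equiv\beta_2^2\,\Big(|\nabla_2V|^4+\big\langle|\nabla_2V|^4\big\rangle_*\Big)\,,
& \tilde c_0&\equiv\sup_{t>0,\,\lambda\geq1}\int\tilde\Phi\,\dd\rho_{t,\lambda}\,.
\end{align*}

\begin{theorem}[Main result]\label{th:main}
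Let $\beta_1,\beta_2>0$ and assume \textup{(A1)-(A5), (LS1), (LS2), (B)}. Then $c_0$ and $\tilde c_0$ are finite, and for all $t>0$, $\lambda\geq1$, $\eta\in(0,1)$, $\epsilon>0$
\begin{align}
\D_1(t,\lambda)&\leq\D_{1\mathrm I}\,e^{-2c_1t}+\frac{R_1}{\lambda}\;,\label{eq:main1}\\
\D_2(t,\lambda)&\leq\D_{2\mathrm I}\,e^{-\kappa t}+\frac{R_2}{\eta\,\epsilon\,\lambda}+\frac{\epsilon\,R_3}{\eta}\;,
\qquad\kappa\equiv\frac{2c_2(1-\eta)}{\lambda}\;,\label{eq:main2}
\end{align}
where
\begin{gather*}
R_1\equiv\big(1-e^{-2c_1t}\big)\frac{c_0}{2c_1}\;,\qquad
R_3\equiv\big(1-e^{-\kappa t}\big)\frac{\tilde c_0}{2c_2(1-\eta)}\;,\\
R_2\equiv\big(1-e^{-\kappa t}\big)\frac{c_0}{4c_1c_2(1-\eta)}
+\frac{e^{-\kappa t}-e^{-2c_1t}}{2c_1-\kappa}\,\Big(\D_{1\mathrm I}-\frac{c_0}{2c_1\lambda}\Big)\;.
\end{gather*}
If $\kappa=2c_1$, the quotient with denominator $2c_1-\kappa$ is read as $te^{-\kappa t}$. The three remainders are bounded uniformly in $t>0$, $\lambda\geq1$, $\eta\in(0,\frac12]$.
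\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{AMM}. The rates $c_1,c_2$ may be the optimal constants in (LS1) and (LS2). Expanding $\Phi$ shows that $c_0$ is the constant given there, and so is $\tilde c_0$. That paper asks for a bounded initial density with bounded marginal and finite moments. Such a density satisfies (B), because $\log\rho_*\in\Pol$ by Proposition \ref{prop:poly}(iii), whose proof does not involve $\rhoi$. The restriction $\lambda\geq c_2/c_1$ made there for \eqref{eq:main2} is not needed.
\end{remark}

\begin{remark}
With $\eta=\frac12$ and $\epsilon=\lambda^{-1/2}$, the theorem gives $\rho_{t,\lambda}\to\rho_*$ in KL divergence, hence in total variation, as $\lambda\to\infty$ and $t/\lambda\to\infty$.
\end{remark}

For completeness we also deduce the version with simple hypotheses, \cite[Theorem 1.1]{AMM}.

\begin{corollary}
Let $V=V_{\mathrm c}+V_{\mathrm b}$, where $V_{\mathrm c}$ is a polynomial with $\operatorname{Hess}V_{\mathrm c}\succeq\alpha I$ for some $\alpha>0$, and $V_{\mathrm b}$ is smooth and bounded together with each derivative. Under \textup{(B)}, the conclusions of Theorem \ref{th:main} hold with $c_j=\alpha\,e^{-\beta_j\operatorname{osc}V_{\mathrm b}}$.
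\end{corollary}

\begin{proof}
Conditions (A1)-(A4) are immediate. Condition (A5) follows from Young's inequality and $x_1\cdot\nabla_1V_{\mathrm c}(x)\geq\alpha|x_1|^2+x_1\cdot\nabla_1V_{\mathrm c}(0,x_2)$.

Let $F_{\mathrm c}$ be the effective potential of $V_{\mathrm c}$, so that $\inf V_{\mathrm b}\leq F-F_{\mathrm c}\leq\sup V_{\mathrm b}$. The function $V_{\mathrm c}-\frac\alpha2|x_2|^2$ is convex, and marginals of log-concave functions are log-concave \cite{Prekopa}. Hence $\operatorname{Hess}F_{\mathrm c}\succeq\alpha I$. By \cite{BE,HS}, a probability density proportional to $e^{-\beta(\Psi+\Psi_{\mathrm b})}$, with $\operatorname{Hess}\Psi\succeq\alpha I$ and $\Psi_{\mathrm b}$ bounded, satisfies the logarithmic Sobolev inequality with $c=\alpha e^{-\beta\operatorname{osc}\Psi_{\mathrm b}}$ in the normalisation above. Apply this to $V(\cdot,x_2)$ and to $F$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

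\subsection{Observables of polynomial growth}

The following proposition holds all the information we need on the solution and on $F$. Its proof is in the Appendix.

\begin{proposition}\label{prop:poly}
Assume \textup{(A1)-(A5)} and let $\rhoi$ have finite moments of every order. For every $f\in\Pol$:
\begin{itemize}
\item[(i)] $t\mapsto\int f\,\dd\rho_{t,\lambda}$ is $C^1$ on $[0,\infty)$, with derivative $\int Lf\,\dd\rho_{t,\lambda}$;
\item[(ii)] $\sup_{t\geq0,\,\lambda\geq1}\int|f|\,\dd\rho_{t,\lambda}<\infty$;
\item[(iii)] $\langle f\rangle_*\in\Pol$. Moreover $\nabla_2F=\langle\nabla_2V\rangle_*$ and $F\in\Pol$.
\end{itemize}
\end{proposition}

In particular $\Phi,\tilde\Phi\in\Pol$, so that $c_0$ and $\tilde c_0$ are finite.

\subsection{Entropy dissipation for the blurred law}

Fix $\lambda,\eta,\epsilon$ and let $\delta\in(0,1)$. Constants in $O(\cdot)$ will not depend on $t$ or $\delta$. For each $t\geq0$ let $X$ have law $\rho_{t,\lambda}$, let $G$ be an independent standard Gaussian vector, and set
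\[
Y\equiv X+\delta G\,,\qquad \xi=(\xi_1,\xi_2)\equiv\nabla V(X)-\nabla V(Y)\,.
\]
For $f\in\Pol$ the mean value theorem gives $|f(Y)-f(X)|\leq C\delta\,(1+|X|+|G|)^r$ for some $C,r$. Hence, by Proposition \ref{prop:poly}(ii),
\begin{equation}\label{eq:close}
\E|f(Y)-f(X)|^2=O(\delta^2)\,,\qquad\text{and in particular}\quad\E|\xi|^2=O(\delta^2)\,.
\end{equation}
With $g$ the density of $\delta G$, the joint, marginal and conditional densities of $Y$ are
\[
p_t(y)\equiv\E\,g(y-X)\,,\qquad q_t(y_2)\equiv\int p_t(y)\,\dd y_1\,,\qquad\pi_t(y_1|y_2)\equiv\frac{p_t(y)}{q_t(y_2)}\,.
\]
We study the \textit{blurred divergences} $H_j(t)\equiv\D_j(p_t)=\int\varphi_j\,p_t\,\dd y$, where
\[
\varphi_1\equiv\log\frac{\pi_t}{\rhoa}=\log\pi_t+\beta_1(V-F)\,,\qquad
\varphi_2\equiv\log\frac{q_t}{\rhob}=\log q_t+\beta_2F+\log Z_2\,.
\]

\begin{proposition}\label{prop:blur}
Set $U_i\equiv\beta_i^{-1}\nabla_i\log p_t(Y)+\nabla_iV(X)$. For $j=1,2$:
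\begin{itemize}
\item[(i)] The densities $p_t,q_t$ are positive Schwartz functions, their logarithms grow at most quadratically, and $\nabla\log p_t(Y)$, $\nabla_2\log q_t(Y_2)$ are square integrable. The function $H_j$ is $C^1$ on $[0,\infty)$, and
\begin{equation}\label{eq:diss}
H_j'=-\E\big[\nabla_1\varphi_j(Y)\cdot U_1\big]-\lambda^{-1}\,\E\big[\nabla_2\varphi_j(Y)\cdot U_2\big]\,.
\end{equation}
\item[(ii)] As $\delta\to0$ we have $\liminf H_j(t)\geq\D_j(t,\lambda)$ for every $t\geq0$, and $H_j(0)\to\D_{j\mathrm I}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $f\in\Pol$ the function $y\mapsto\E[f(X)g(y-X)]$ is Schwartz, with seminorms bounded uniformly in $t$. Indeed, derivatives fall on $g$, we have $1+|y|\leq(1+|X|)(1+|y-X|)$, and the moments of $X$ are bounded. Proposition \ref{prop:poly}(i), applied to $x\mapsto g(y-x)$, gives
\[
\partial_tp_t=\nabla_1\cdot J_1+\lambda^{-1}\nabla_2\cdot J_2\,,\qquad
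J_i(y)\equiv\beta_i^{-1}\nabla_ip_t(y)+\E[\nabla_iV(X)\,g(y-X)]\,.
\]
Thus $p_t$, $J_i$, $\partial_tp_t$, and with them $q_t$ and $\partial_tq_t=\int\partial_tp_t\,\dd y_1$, are Schwartz uniformly in $t$. The inequalities of Jensen and Cauchy-Schwarz give respectively
\[
\log g(0)\geq\log p_t(y)\geq\E\log g(y-X)\geq-C_\delta(1+|y|^2)\,,\qquad
\int\frac{|\nabla p_t|^2}{p_t}\leq\int\frac{|\nabla g|^2}{g}=\frac d{\delta^2}\,,
\]
with $C_\delta$ independent of $t$. The analogous bounds hold for $q_t$, which is the density of $X_2+\delta G_2$.

Now $H_j$ is a linear combination of $\int p_t\log p_t$, $\int q_t\log q_t$ and $\int fp_t$ for a fixed $f\in\Pol$. By the bounds above, each term can be differentiated under the integral sign. Since $\int\partial_tp_t=0$, the result is $H_j'=\int\varphi_j\,\partial_tp_t\,\dd y$. Observe that $J_i(y)=p_t(y)\,\E[U_i\,|\,Y=y]$. The functions $\varphi_jJ_i$, $\varphi_j\nabla_i\cdot J_i$ and $\nabla_i\varphi_j\cdot J_i$ are therefore integrable, the last one by Cauchy-Schwarz. Integration by parts gives \eqref{eq:diss}.

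(ii) As $\delta\to0$ we have $Y\to X$, so $p_t\to\rho_{t,\lambda}$ and $q_t\to\rho_{t,\lambda}^{(2)}$ weakly. Also $\rhoa q_t\to\rhoa\rho^{(2)}_{t,\lambda}$ weakly, because $\langle f\rangle_*$ is bounded and continuous whenever $f$ is. The first claim follows, since $\DKL$ is jointly lower semicontinuous under weak convergence \cite[Lemma 1.4.3]{DE}.

By (B) and $\log\rho_*\in\Pol$, the initial measure has a density with $\rhoi\log\rhoi\in L^1$. As $p_0=g*\rhoi$, Jensen's inequality gives $\int p_0\log p_0\leq\int\rhoi\log\rhoi$. Together with \eqref{eq:close} for $f=\log\rho_*$, this yields
\[
H_1(0)+H_2(0)=\int p_0\log p_0-\int p_0\log\rho_*\leq\D_{1\mathrm I}+\D_{2\mathrm I}+O(\delta)\,.
\]
Since $\liminf H_j(0)\geq\D_{j\mathrm I}$ for both values of $j$, each $H_j(0)$ converges to $\D_{j\mathrm I}$.
\end{proof}

By part (i), the densities $\pi_t(\cdot|y_2)$ and $q_t$ are admissible in (LS1) and (LS2). We estimate \eqref{eq:diss} with two elementary facts. The first is Young's inequality: for vectors $z,h$ and $\theta>0$,
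\begin{equation}\label{eq:young}
-z\cdot\Big(\frac z\beta+h\Big)\leq-\frac{1-\theta}{\beta}\,|z|^2+\frac\beta{4\theta}\,|h|^2\,.
\end{equation}
The second concerns $w\equiv\nabla_2\log\pi_t(Y_1|Y_2)=\nabla_2\log p_t(Y)-\nabla_2\log q_t(Y_2)$. From $\int\nabla_2p_t\,\dd y_1=\nabla_2q_t$ we get
\begin{equation}\label{eq:orth}
\E[\,w\,|\,Y_2]=0\,.
\end{equation}
So $w$ is orthogonal to every square integrable vector function of $Y_2$.

\subsection{The conditional divergence: proof of Theorem \ref{th:main}, first part}

Let $\psi\equiv\beta_1(V-F)\in\Pol$, so that $\nabla_2\varphi_1(Y)=w+\nabla_2\psi(Y)$. Formula \eqref{eq:diss} for $j=1$ then has three terms.

For the first term, $U_1=\beta_1^{-1}\nabla_1\varphi_1(Y)+\xi_1$. Inequality \eqref{eq:young} with $\theta=\delta$, followed by (LS1) and \eqref{eq:close}, gives
\[
-\E[\nabla_1\varphi_1(Y)\cdot U_1]\leq-\frac{1-\delta}{\beta_1}\,\E|\nabla_1\varphi_1(Y)|^2+\frac{\beta_1}{4\delta}\,\E|\xi_1|^2
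\leq-2c_1(1-\delta)H_1+O(\delta)\,.
\]

For the second term, $U_2=\beta_2^{-1}w+\beta_2^{-1}\nabla_2\log q_t(Y_2)+\nabla_2V(X)$. By \eqref{eq:orth}, the value of $\E[w\cdot U_2]$ does not change if the middle summand is replaced by any other square integrable function of $Y_2$. Zero would do; we take $-\frac{\beta_1}{\beta_2}\nabla_2F(Y_2)$ in order to reproduce the constant of \cite{AMM}. Then \eqref{eq:young} with $\theta=1$ gives
\[
-\E[w\cdot U_2]\leq\frac{\beta_2}4\,\E\Big|\nabla_2V(X)-\frac{\beta_1}{\beta_2}\nabla_2F(Y_2)\Big|^2\,.
\]

For the third term, an integration by parts against $p_t$ gives
\[
-\E[\nabla_2\psi(Y)\cdot U_2]=\E\,L_2\psi(Y)-\E[\nabla_2\psi(Y)\cdot\xi_2]\,.
\]

By \eqref{eq:close}, the last two right-hand sides add up to $\E\,\Phi(X)+O(\delta)$. Therefore, for $t>0$,
\[
H_1'\leq-2c_1(1-\delta)H_1+\frac{c_0}\lambda+O(\delta)\,.
\]
We integrate this inequality and recall that $H_1(0)\to\D_{1\mathrm I}$. As $\delta\to0$ we obtain, uniformly for $t$ in bounded intervals,
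\begin{equation}\label{eq:H1}
H_1(t)\leq K(t)+o(1)\,,\qquad K(t)\equiv\D_{1\mathrm I}\,e^{-2c_1t}+\big(1-e^{-2c_1t}\big)\frac{c_0}{2c_1\lambda}\,.
\end{equation}
Proposition \ref{prop:blur}(ii) gives $\D_1(t,\lambda)\leq K(t)$, which is \eqref{eq:main1}.\qed

\subsection{The marginal divergence: proof of Theorem \ref{th:main}, second part}

Since $\nabla_2F=\langle\nabla_2V\rangle_*$, the error in the mean force on the slow variables is
\[
m\equiv\E[\nabla_2V(Y)\,|\,Y_2]-\nabla_2F(Y_2)=\int\nabla_2V(y_1,Y_2)\,\big(\pi_t-\rhoa\big)(y_1|Y_2)\,\dd y_1\,.
\]
Write $z\equiv\nabla_2\varphi_2(Y_2)$, so that $U_2=\beta_2^{-1}(z+w)+\nabla_2V(Y)-\nabla_2F(Y_2)+\xi_2$. In \eqref{eq:diss} for $j=2$ we have $\nabla_1\varphi_2=0$, and $w$ drops out by \eqref{eq:orth}. Using \eqref{eq:young} with $\theta=\eta$, then (LS2) and $|m+\xi_2|^2\leq2|m|^2+2|\xi_2|^2$, we find
\begin{equation}\label{eq:H2}
\lambda H_2'=-\E\Big[z\cdot\Big(\frac z{\beta_2}+m+\xi_2\Big)\Big]
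\leq-2c_2(1-\eta)H_2+\frac{\beta_2}{2\eta}\,\E|m|^2+O(\delta)\,.
\end{equation}
To bound $m$, consider the following two functions of $Y_2$:
\[
\tau\equiv\int\big|\pi_t-\rhoa\big|\,\dd y_1\leq2\,,\qquad
S\equiv\int|\nabla_2V|^4\,\big(\pi_t+\rhoa\big)\,\dd y_1\,.
\]
Pinsker's inequality $\|\mu-\nu\|_{L^1}^2\leq2\DKL(\mu\|\nu)$ gives $\E\tau^2\leq2H_1$. By \eqref{eq:close}, $\beta_2^2\,\E S=\E\,\tilde\Phi(Y)\leq\tilde c_0+O(\delta)$. H\"older's inequality gives $|m|\leq S^{1/4}\tau^{3/4}$, hence $|m|^2\leq\tau\sqrt{2S}$. Thus
\[
\frac{\beta_2}2\,\E|m|^2\leq\E\Big[\frac{\tau^2}{2\epsilon}+\frac{\epsilon\,\beta_2^2\,S}4\Big]\leq\frac{H_1}\epsilon+\epsilon\,\tilde c_0+O(\delta)\,.
\]
We insert this bound in \eqref{eq:H2}, integrate in time, and let $\delta\to0$ using \eqref{eq:H1} and Proposition \ref{prop:blur}(ii). The result is
\[
\D_2(t,\lambda)\leq\D_{2\mathrm I}\,e^{-\kappa t}+\frac1{\eta\,\epsilon\,\lambda}\int_0^te^{-\kappa(t-s)}K(s)\,\dd s
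+\frac\epsilon\eta\int_0^te^{-\kappa(t-s)}\,\frac{\tilde c_0}\lambda\,\dd s\,.
\]
The two integrals equal $R_2$ and $R_3$, which proves \eqref{eq:main2}. Finally, for $\eta\leq\frac12$ we have $\lambda\kappa\geq c_2$, and so
\[
0\leq R_1\leq\frac{c_0}{2c_1}\,,\qquad 0\leq R_2\leq\frac{\D_{1\mathrm I}}{2c_1}+\frac{c_0}{2c_1c_2}\,,\qquad 0\leq R_3\leq\frac{\tilde c_0}{c_2}\,.
\]
This completes the proof of Theorem \ref{th:main}.\qed

\section{Appendix: proof of Proposition \ref{prop:poly}}

Let $v\equiv\lambda^{-1}|x_1|^2+|x_2|^2$ and $u\equiv|x_1|^2$, and note that $v\leq|x|^2\leq\lambda v$. Let $n\geq2$ be an integer. Positive constants $C$ may depend on $n$, but not on $t$ or $\lambda$. By (A4), (A5) and Young's inequality,
\begin{align}
\lambda\,Lv^n&=2n\,v^{n-1}\Big(\frac{d_1}{\beta_1}+\frac{d_2}{\beta_2}-x\cdot\nabla V\Big)
+4n(n-1)\,v^{n-2}\Big(\frac{|x_1|^2}{\lambda\beta_1}+\frac{|x_2|^2}{\beta_2}\Big)\notag\\
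&\leq v^{n-1}(C-2na\,v)\leq C-a\,v^n\,,\label{eq:Lv}\\[4pt]
Lu^n=L_1u^n&=2n\,u^{n-1}\Big(\frac{d_1+2n-2}{\beta_1}-x_1\cdot\nabla_1V\Big)
\leq C\big(1+|x_2|^{nk}\big)-a\,u^n\,.\label{eq:Lu}
\end{align}

(i) Let $\zeta$ be smooth, concave and non-decreasing on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The function $f_N\equiv N\zeta(v^n/N)$ is constant outside a compact set, so \eqref{eq:weak} applies to it. By concavity, $f_N\leq v^n$ and $Lf_N\leq\zeta'(v^n/N)\,Lv^n\leq C$. Fatou's lemma then gives $\int v^n\,\dd\rho_{t,\lambda}\leq\int v^n\,\dd\rhoi+Ct$. For fixed $\lambda$, all moments are thus bounded on bounded time intervals.

Given $f\in\Pol$, apply \eqref{eq:weak} to $f(x)\chi(x/N)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Dominated convergence shows that \eqref{eq:weak} holds for $f$ itself. In particular $\int f\,\dd\rho_{t,\lambda}$ is continuous in $t$. The same is true for $Lf\in\Pol$, and (i) follows.

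\smallskip
(ii) By (i), \eqref{eq:Lv} and Gronwall's inequality, $\int v^n\,\dd\rho_{t,\lambda}\leq\int|x|^{2n}\,\dd\rhoi+C/a$. So all moments of $x_2$ are bounded uniformly in $t$ and $\lambda$. By (i) and \eqref{eq:Lu} we now have $\frac{\dd}{\dd t}\int u^n\,\dd\rho_{t,\lambda}\leq C-a\int u^n\,\dd\rho_{t,\lambda}$, which bounds the moments of $x_1$ in the same way.

\smallskip
(iii) By (A3), $fe^{-\beta_1V}$ is a Schwartz function for every $f\in\Pol$. We may therefore integrate by parts in $x_1$ and differentiate under the integral in $x_2$. The first operation gives $\langle L_1u^n\rangle_*=0$, so \eqref{eq:Lu} yields $a\langle u^n\rangle_*\leq C(1+|x_2|^{nk})$. Hence $\langle f\rangle_*$ grows at most polynomially for every $f\in\Pol$. The second operation gives $\nabla_2F=\langle\nabla_2V\rangle_*$ and
\[
\nabla_2\langle f\rangle_*=\langle\nabla_2f-\beta_1f\,\nabla_2V\rangle_*+\beta_1\langle f\rangle_*\langle\nabla_2V\rangle_*\,.
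\]
By induction, every derivative of $\langle f\rangle_*$ is a polynomial in averages of elements of $\Pol$. So $\langle f\rangle_*\in\Pol$. In particular the components of $\nabla_2F$ belong to $\Pol$, and then so does $F$.\qed

\end{document}
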